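# Regression Discontinuity Designs as Randomized Experiments with Noncompliance: Finite-Sample Uniform Inference for Quantile Treatment Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomization inference in regression discontinuity designs is currently justified for $o(n^{2/3})$ observations near the cutoff, while local polynomials exploit $n^{2s/(2s+1)}$ observations under smoothness of order $s$. This paper closes the gap. A deterministic recoding of the running variable turns the sample, up to an explicit total variation error, into a randomized experiment with noncompliance. The experiment has order $n^{2s/(2s+1)}$ units and the same compliers as the design. The added noncompliance is necessary: if a fraction $\beta$ of unresponsive units is allowed, the largest experiment that any method can extract has size of order $\max\{n^{2/3},\,n^{2s/(2s+1)}\beta^{(2s-2)/(2s+1)}\}$. For fuzzy designs, we obtain a confidence region for the complier quantile–quantile curve with coverage error $O(nh^{2s+1})$ at bandwidth $h$, uniformly in the strength of the first stage. We also obtain a finite-sample valid band of minimax width for quantile treatment effects.

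**Keywords:** bias correction, Le Cam deficiency, permutation test, quantile, regression discontinuity design, weak identification

**JEL Codes:** C12, C14, C21

## 1 Introduction

Empirical researchers analyze the regression discontinuity design (RDD) in two ways. The continuity approach fits local polynomials. It attains the optimal rate $n^{-s/(2s+1)}$, but its inference is mostly asymptotic and is developed estimand by estimand. The local randomization approach treats units near the cutoff as an experiment. It gives access to exact tests for arbitrary outcomes, but it ignores trends in the running variable. Bugni, Canay and Kim (2026) justify it for $o(n^{2/3})$ units, which corresponds to the rate $n^{-1/3}$.

Chiang, Hsu and Sasaki (2019; CHS) unify the continuity approach for local Wald estimands and obtain bias-robust uniform bands for quantile treatment effects in the fuzzy RDD. Two problems remain. They leave the coverage accuracy of quantile bands for future work. Also, their extension to weak jumps requires an invertible map from distributions to effects, which the difference of two quantile functions is not.

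This paper shows that the continuity approach is itself an experiment. Give each unit, as an instrument, the sign of its weight in a bias-correcting kernel. The negatively weighted units then play the role of always-takers and never-takers. There are three main results.

1. The recoded sample is within total variation $O(\sqrt{nh^{2s+1}})$ of an experiment with a randomized binary instrument, for any outcome space (Theorem 1). Every finite-sample guarantee for such experiments therefore carries over to the RDD, with bias correction of any order.
2. The trade-off between the size of the experiment and its noncompliance is determined, up to constants, over all methods of processing the data (Theorem 2).
3. Two-sided randomization tests have the smaller error $O(nh^{2s+1})$ (Theorem 3). This gives answers to both problems left by CHS (Corollaries 1 and 2).

Section 2 reviews earlier work and Section 3 describes the method. Section 4 states the results, Section 5 extends them, and Section 6 concludes. Proofs are in the appendix.

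## 2 Relation to the Literature

**Literature on Local Randomization:** The analogy with experiments goes back to Thistlethwaite and Campbell (1960), Hahn, Todd and van der Klaauw (2001), and Lee (2008). Cattaneo, Frandsen and Titiunik (2015) assume randomization within a window. Sekhon and Titiunik (2017) stress that continuity does not imply this assumption. Sales and Hansen (2020) impose it after detrending, and Eckles, Ignatiadis, Wager and Wu (2025) use known noise in the running variable.

The closest work is Bugni, Canay and Kim (2026), which builds on Canay and Kamat (2018). They bound the distance between the $k$ nearest outcomes and an ideal sample by $O(k^{3/2}/n)$, and show that the underlying local rate is sharp at a boundary. We adopt their strategy of transferring guarantees through total variation. We pass their threshold by changing the target experiment. The permutation tests of Bertanha and Chung (2023) allow local polynomials, but are in general only asymptotically valid.

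**Literature on Robust Inference:** Calonico, Cattaneo and Titiunik (2014) introduce robust bias correction. Calonico, Cattaneo and Farrell (2018) study its pointwise coverage error. Armstrong and Kolesár (2018) and Noack and Rothe (2024) develop bias-aware inference for means, the latter under weak identification. Ishihara, Sawada and Yata (2025) give finite-sample intervals for bounded outcomes.

**Literature on Distributional Effects:** Frandsen, Frölich and Melly (2012) identify complier quantiles in the fuzzy RDD. Our quantile–quantile region adapts Doksum and Sievers (1976). It uses moment conditions of the kind found in Abadie (2002) and Chernozhukov and Hansen (2005), and the test inversion of Imbens and Rosenbaum (2005). Our quantile band inverts distribution function bands, as in Chernozhukov, Fernández-Val, Melly and Wüthrich (2020).

**Related Techniques:** Sign patterns orthogonal to polynomial trends are classical in experimental design (Cox, 1951). Sampling separately from the two parts of a signed measure is standard in simulation (Pflug, 1996). Our lower bound uses random perturbations in the style of Paninski (2008).

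## 3 An Overview

Let $X$ be the running variable, with cutoff $0$, and let $V=(Y,D)$ be the outcome and treatment. Write $P_+$ and $P_-$ for the laws of $V$ just right and just left of the cutoff. Fix a bandwidth $h$, and recode as follows:

- If $|X|\le 0.28h$, set $Z=\operatorname{sgn}X$.
- If $0.96h\le|X|\le h$, set $Z=-\operatorname{sgn}X$.
- Discard all other units.

Suppose for illustration that $X$ is locally uniform. Each arm then draws $7/8$ of its units from the near region on its own side, and $1/8$ from the far region on the other side. The two regions are centered at $0.14h$ and $0.98h$, and $7\times0.14=0.98$. Linear trends therefore cancel:
$$\tfrac78P_{\text{near},\pm}=\tfrac34P_\pm+\tfrac18P_{\text{far},\pm}+O(h^2).$$
It follows that
$$\mathcal L(V\mid Z=\pm1)=\tfrac34P_\pm+\tfrac14B+O(h^2),\qquad B=\tfrac12(P_{\text{far},+}+P_{\text{far},-}).$$

Both arms contain the same $B$. So $Z$ acts as a randomized instrument, with one quarter of the units unresponsive to it. The bias has order $h^2$, compared with order $h$ for a plain window.

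**Algorithm 1 (Confidence Region for the Quantile–Quantile Curve).**

1. Recode the sample. Let $N_\pm$ be the arm sizes and $\hat R_\pm$ the empirical laws of $V$ in the arms.
2. Compute
$$\hat S(y_0,y_1)=(\hat R_+-\hat R_-)\big(\{Y<y_1,D=1\}\cup\{Y<y_0,D=0\}\big).$$
Set $\hat S=0$ if an arm is empty.
3. Let $c$ be the level-$\alpha$ critical value of the two-sample Kolmogorov–Smirnov statistic for continuous samples of sizes $N_\pm$. Randomize $c$ so that the level is exactly $\alpha$.
4. Report $\mathcal C=\{(y_0,y_1):|\hat S(y_0,y_1)|\le c\}$.

The algorithm uses no bootstrap, no density estimate, and no division by the first stage.

## 4 A Unified Framework

### 4.1 The General Framework

We observe $n$ i.i.d. copies of $(X,V)$, where $V$ takes values in any standard Borel space. It may include covariates. For $|x|\le1$, let $g_x(v)$ be the joint density with respect to $dx\otimes\mu(dv)$, where $\mu$ is $\sigma$-finite. Write $f(x)=\int g_x\,d\mu$. Throughout, $0/0=0$.

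**Assumption 1 (Smoothness).**

(i) There are functions $g_\pm\ge0$ with $\int g_\pm\,d\mu=f_0>0$, and $f_0/2\le f\le2f_0$ on $[-1,1]$.

(ii) There are polynomials $T_x=g_\pm+\sum_{k=1}^px^k\gamma_k^\pm$ for $\pm x>0$, with $\gamma^\pm_k\in L^1(\mu)$, such that
$$\int\frac{(g_x-T_x)^2}{g_x+|T_x|}\,d\mu\le f_0M^2|x|^{2s}\qquad(0<|x|\le1).$$

Let $P_\pm$ have density $g_\pm/f_0$. Part (ii) holds with $p=s-1$ if $g_x$ has $s$ integrable derivatives in $x$ on each side and $\int(\partial_x^sg_{x'})^2/g_x\,d\mu$ is bounded over $x,x'$ on the same side. It also holds, with $p=2r$, if $\sqrt{g_x}$ has an $L^2(\mu)$ Taylor expansion of degree $r$ with remainder $O(|x|^s)$. For the latter, take $T_x$ to be the square of the expansion. No regularity in $v$ is required.

For $\kappa\in(0,1]$ and a probability law $B$, let $\mathsf R_{\kappa,B}$ be the law of $(Z,V)$ given by
$$\Pr(Z=\pm1)=\tfrac12,\qquad V\mid Z=\pm1\ \sim\ \kappa P_\pm+(1-\kappa)B.$$

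This is an experiment in the sense of Imbens and Angrist (1994). With probability $\kappa$, the unit comes from the population at the cutoff, and a fair coin decides which side it faces. Otherwise the unit ignores the coin. The compliers of this experiment are exactly the compliers at the cutoff.

### 4.2 The Recoded Sample

A *recoding of order $p$* is a measurable $w:[0,1]\to[-1,1]$ such that
$$a:=\int_0^1w(u)\,du>0,\qquad\int_0^1w(u)u^k\,du=0\quad(k=1,\dots,p).$$
Put $m=\int|w|$ and $\kappa_w=a/m$. For $h\in(0,1]$, a unit with $|X|\le h$ is retained with probability $|w(|X|/h)|$ and receives the label
$$Z=\operatorname{sgn}(X)\operatorname{sgn}w(|X|/h).$$
The *recoded sample* is the list $(Z_i,V_i)_{i\le N}$ of retained units, in their original order.

Deterministic recodings exist for every $p$. Let $b^*$ minimize $\int_0^1|b|$ over polynomials $b$ of degree at most $p$ with $b(0)=1$. The first-order conditions say that $w=\operatorname{sgn}b^*$ has order $p$, and hence $a=\int wb^*=\int|b^*|>0$. For $p=2$, the signs are $+,-,+$, with changes near $0.454$ and $0.841$.

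Define
$$\varepsilon_n^2=8f_0M^2\,nh^{2s+1}\int_0^1|w(u)|u^{2s}\,du.$$

**Theorem 1 (Reduction to an Experiment).** *Let Assumption 1 hold and let $w$ have order $p$. Then $N\sim\mathrm{Bin}(n,q)$ with $hmf_0\le q\le4hmf_0$. There exist $\kappa\in[\kappa_w/2,1]$ and $B$ such that the recoded sample is within total variation $\varepsilon_n$ of a list of $N$ i.i.d. draws from $\mathsf R_{\kappa,B}$.*

See Appendix A.2 for a proof. The bound is uniform over the model and holds under alternatives as well as null hypotheses. It therefore transfers size, coverage and power. Taking $h$ to be a small multiple of $n^{-1/(2s+1)}$ makes $\varepsilon_n$ as small as desired, with $N$ of order $n^{2s/(2s+1)}$.

**Remark 1.** The cost in precision can be modest. For $s=2$, the usual root mean squared error criterion for a kernel $k$ at its best bandwidth is $(\int k^2)^{2/5}|\int ku^2|^{1/5}$. For $k=w/a$ from Section 3, the two integrals are $50/9$ and $-81/625$. For triangular local linear regression they are $24/5$ and $-1/10$. The ratio of the criteria is $1.12$.

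### 4.3 The Necessity of Noncompliance

Fix $s>1$ and put $r=\lceil s\rceil-1$. Let $\mathcal G_s$ consist of the laws with the following properties:

- $X$ is uniform on $[-1,1]$, and $V\in[0,1]$ has conditional Lebesgue density $p(v|x)\in[1/2,3/2]$.
- For each $v$, on each side of the cutoff, the $x$-derivatives of orders $1,\dots,r$ are bounded by one. The $r$-th derivative is $(s-r)$-Hölder with constant one.

Fix $\epsilon\in(0,1/2)$. Let $N^*(n,\beta)$ be the largest $N$ for which some Markov kernel of the sample has the following property. For every law in $\mathcal G_s$, its output is within total variation $\epsilon$ of $\mathsf R_{\kappa,B}^{\otimes N}$ for some $\kappa\ge1-\beta$ and some $B$.

Both $\kappa$ and $B$ may depend on the law. The kernel may select, duplicate, alter or invent observations.

**Theorem 2 (Sharp Trade-Off).** *For all sufficiently large $n$, uniformly in $\beta\in[0,1/2]$,*
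$$N^*(n,\beta)\asymp\max\Big\{n^{2/3},\ n^{\frac{2s}{2s+1}}\beta^{\frac{2s-2}{2s+1}}\Big\}.$$
*The constants depend only on $(s,\epsilon)$, and recodings attain this order.*

See Appendix A.3 for a proof. Smoothness beyond the first order is of no use until $\beta$ exceeds order $n^{-1/3}$. Any fixed $\beta>0$ gives the full rate. The upper bound on $N^*$ uses the fact that $\mathcal G_s$ imposes no regularity in $v$.

### 4.4 Randomization Tests

**Theorem 3 (Size of Randomization Tests).** *Let the conditions of Theorem 1 hold. Let $U$ be a function of $V$ with the same law under $P_+$ and $P_-$. Let $\phi\in[0,1]$ be any function of $(Z_i,U_i)_{i\le N}$. Write $E_0$ for expectation after the labels are replaced by independent fair signs. Then*
$$|E\phi-E_0\phi|\le\varepsilon_n.$$
*If $\phi$ is unchanged when all labels are reversed, then*
$$|E\phi-E_0\phi|\le\varepsilon_n^2/2.$$

See Appendix A.4 for a proof. Every level-$\alpha$ permutation test has $E_0\phi\le\alpha$, whatever its statistic. For example, the covariate balance test of Canay and Kamat (2018) can be applied to $o(n^{2s/(2s+1)})$ recoded units. If the joint density is piecewise polynomial of degree $p$, then $M=0$ and the tests are exact.

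### 4.5 Fuzzy Quantile RDD Revisited

Let $V=(Y,D)$, with $Y$ real and $D$ binary.

**Assumption 2 (Compliers).** For some $\pi\in[0,1]$ and distributions $F_0,F_1$,
$$P_+-P_-=\pi(F_1\otimes\delta_1-F_0\otimes\delta_0).$$

This is the identification result of Frandsen, Frölich and Melly (2012). Here $\pi$ is the complier share and $F_d$ is the complier law of potential outcome $d$. Let $Q_d(\theta)=\inf\{y:F_d(y)\ge\theta\}$ and $\tau=Q_1-Q_0$.

**Corollary 1 (Quantile–Quantile Region).** *Let Assumptions 1 and 2 hold with continuous $F_0,F_1$. Run Algorithm 1 with a recoding of order $p$. Then*
$$\Pr\big\{(Q_0(\theta),Q_1(\theta))\in\mathcal C\text{ for all }\theta\in(0,1)\big\}\ge1-\alpha-\varepsilon_n^2/2.$$
*If $F_D(Y)$ has no atoms, this probability is also at most $1-\alpha+\varepsilon_n^2/2$.*

The region displays the quantile treatment effect as a function of the untreated outcome. Its error bound does not involve $\pi$, and it has no term that grows as $nh$ decreases. With $p=2$ and $s=3$, the error is $O(n^{-2/5})$ for $h\propto n^{-1/5}$ and $O(n^{-3/4})$ for $h\propto n^{-1/4}$.

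Theorem 3 also covers the two hypotheses tested by CHS. For treatment nullity, take $U=Y$. For homogeneity, take $U=Y-\tau_0D$ and reject only if every constant $\tau_0$ is rejected.

We next index effects by rank and allow arbitrary outcome distributions, including discrete ones. Define
$$\hat m_d(y)=(2d-1)(\hat R_+-\hat R_-)\{Y\le y,D=d\},\qquad t=\sum_\pm\sqrt{\frac{\log(4/\alpha)}{2N_\pm}}.$$
Let $\hat\lambda=\hat m_1(\infty)=\hat m_0(\infty)$, and set
$$\underline Q_d(\theta)=\sup\{y:\hat m_d(y)-\theta\hat\lambda<-2t\},\qquad\overline Q_d(\theta)=\inf\{y:\hat m_d(y)-\theta\hat\lambda>2t\}.$$
Here $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. Both sets are taken to be empty if an arm is empty.

**Corollary 2 (Uniform Band).** *Let Assumptions 1 and 2 hold and let $w$ have order $p$. With probability at least $1-\alpha-\varepsilon_n$, both statements below hold.*

*(i) $\underline Q_1(\theta)-\overline Q_0(\theta)\le\tau(\theta)\le\overline Q_1(\theta)-\underline Q_0(\theta)$ for all $\theta\in(0,1)$.*

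*(ii) If $\pi>0$ and $\eta=10t/(\kappa_w\pi)$, then for both $d$ and all $\theta\in(\eta,1-\eta)$,*
$$Q_d(\theta-\eta)\le\underline Q_d(\theta)\le\overline Q_d(\theta)\le Q_d(\theta+\eta).$$

For a band of level $1-\alpha$ in every finite sample, use $\alpha/2$ in $t$ and choose $h$ so that $\varepsilon_n\le\alpha/2$. On quantile ranges where the complier densities are bounded below, the width then has order $n^{-s/(2s+1)}/\pi$ whenever this quantity is small. This order cannot be improved, even at a single quantile.

**Proposition 1 (Minimax Width).** *Fix $\alpha<1/2$ and $M>0$. Suppose an interval covers $\tau(1/2)$ with probability at least $1-\alpha$ under every law satisfying Assumptions 1 and 2. For $\pi\in(0,1]$, consider the law in which $X$ is uniform on $[-1,1]$, $\Pr(D=1|X)=(1+\pi\operatorname{sgn}X)/2$, and $Y$ is independently uniform on $[0,1]$. Under this law, the expected length is at least $c\min\{1,n^{-s/(2s+1)}/\pi\}$, where $c>0$ depends only on $(\alpha,M)$.*

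Proofs are in Appendices A.5 and A.6.

## 5 Extensions

### 5.1 Kink Designs

In a kink design with binary treatment, the change in slope identifies the distributions of the marginal compliers (Chen, Chiang and Sasaki, 2020).

**Corollary 3.** *Let Assumption 1 hold with $p\ge1$. Suppose $\gamma_1^+-\gamma_1^-$ is the density of $\pi(F_1\otimes\delta_1-F_0\otimes\delta_0)$, with $\pi\in\mathbb R$ and continuous $F_0,F_1$. Let $w:[0,1]\to[-1,1]$ satisfy $\int wu\ne0$ and $\int wu^k=0$ for $k\in\{0,2,\dots,p\}$. Label retained units by $Z=\operatorname{sgn}w(|X|/h)$. Then the conclusions of Corollary 1 hold.*

### 5.2 Irregular Densities of the Running Variable

Assumption 1 requires smoothness of $f$. At a constant cost in sample size, this requirement can be removed. Write $P_x$ for the law of $V$ given $X=x$, and $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$.

**Proposition 2.** *Suppose $f\ge c>0$ on $[-1,1]$ and $H(P_x,P_{x'})\le M|x-x'|$ for $x,x'$ on the same side. Then a Markov kernel maps the sample to within total variation $O(n^{-1/2}\log n)$ of $\lfloor cn/2\rfloor$ i.i.d. draws with $X$ uniform on $[-1,1]$ and the same conditional laws $P_x$.*

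After this step, Assumption 1 restricts only the conditional laws, and $f$ may even jump at the cutoff.

## 6 Summary

A smooth RDD contains a randomized experiment of optimal size, provided that the experiment has noncompliance. Theorem 2 determines how much noncompliance is needed. Methods for instrumental variable experiments thus become bias-corrected methods for the RDD.

The results have limits. Assumption 1 concerns densities, whereas CHS assume smoothness of distribution functions. Numerical error guarantees require a bound on $M$, as is unavoidable for honest inference (Low, 1997). The band in Corollary 2 is conservative in its constant. We have not studied data-driven bandwidths or conducted simulations.

## A Mathematical Appendix

Let $w^+$ and $w^-$ be the positive and negative parts of $w$. Define the following functions of $v$:
$$A_\pm=\int_0^1w^+g_{\pm hu}\,du,\qquad A'_\pm=\int_0^1w^-g_{\pm hu}\,du,$$
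$$G_\pm=A_\pm+A'_\pm,\qquad e_\pm=A_\pm-A'_\pm-ag_\pm.$$

If two laws have affinity $\rho=\int\sqrt{dP\,dP'}$, we use the standard bound
$$\mathrm{TV}(P^{\otimes N},P'^{\otimes N})\le\sqrt{1-\rho^{2N}}\le\sqrt{N(1-\rho^2)}.\tag{A.1}$$

### A.1 Auxiliary Lemmas

**Lemma 1.** *Under Assumption 1(i), take any $w$ with $a>0$, and put*
$$\kappa=\frac{af_0}{af_0+\int(A'_++A'_-)\,d\mu}.$$
*For some $B$, the total variation distance in Theorem 1 is at most*
$$\Big(nh\sum_\pm\int\frac{e_\pm^2}{G_\pm+ag_\pm}\,d\mu\Big)^{1/2}.$$

*Proof.* The subprobability density of a retained unit with label $\pm1$ is $\nu_\pm=h(A_\pm+A'_\mp)$. Its total mass over both labels is $q$. Compare it with
$$\nu_\pm^*=h(ag_\pm+A'_++A'_-).$$
The two functions $\nu^*_\pm$ have equal mass. After normalization, $\nu^*$ is therefore $\mathsf R_{\kappa,B}$, with $B$ proportional to $A'_++A'_-$. If the latter vanishes, $B$ is arbitrary.

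We have $\nu_\pm-\nu^*_\pm=he_\pm$ and $\nu_\pm+\nu_\pm^*\ge h(G_\pm+ag_\pm)$. Hence
$$\Delta^2:=\big\|\sqrt\nu-\sqrt{\nu^*}\big\|_2^2\le h\sum_\pm\int\frac{e_\pm^2}{G_\pm+ag_\pm}\,d\mu.$$

Let $\rho$ be the affinity of the normalized laws. The squared distance from $\sqrt\nu$ to the line through $\sqrt{\nu^*}$ is $q(1-\rho^2)$, so $1-\rho^2\le\Delta^2/q$. Given $N$, the retained units are i.i.d. with density $\nu/q$. Apply (A.1) conditionally on $N$, and use $E\sqrt N\le\sqrt{nq}$. ∎

For $G\ge0$, put $\psi(e,G)=e^2/(G+|e|)$. This is the perspective of the convex function $z^2/(1+|z|)$. It is thus jointly convex, positively homogeneous and subadditive. It is also even in $e$.

**Lemma 2.** *Under Assumption 1, for any $w$, the remainders $\tilde e_\pm=\int_0^1w(u)(g_{\pm hu}-T_{\pm hu})\,du$ satisfy*
$$2nh\sum_\pm\int\psi(\tilde e_\pm,G_\pm)\,d\mu\le\varepsilon_n^2.$$

*Proof.* By Jensen's inequality and homogeneity,
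$$\psi(\tilde e_\pm,G_\pm)\le\int_0^1|w(u)|\,\psi(g_{\pm hu}-T_{\pm hu},\,g_{\pm hu})\,du.$$
Since $g+|T|\le2(g+|g-T|)$, we have $\psi(g-T,g)\le2(g-T)^2/(g+|T|)$. Integrating over $v$ bounds the contribution of each side by $2f_0M^2h^{2s}\int|w|u^{2s}$. ∎

### A.2 Proof of Theorem 1

The moment conditions give $\int wT_{\pm hu}\,du=ag_\pm$, so $e_\pm=\tilde e_\pm$. Also $|e_\pm|\le G_\pm+ag_\pm$, and therefore
$$\frac{e_\pm^2}{G_\pm+ag_\pm}\le2\psi(e_\pm,G_\pm).$$
Lemmas 1 and 2 now give the bound $\varepsilon_n$.

The bounds on $q=h\int|w|\{f(hu)+f(-hu)\}\,du$ follow from Assumption 1(i). Finally, $m=a+2\int w^-$, so
$$\kappa\ge\frac{a}{a+4\int w^-}\ge\frac{a}{2m}.\qquad∎$$

### A.3 Proof of Theorem 2

Constants denoted by $c$ or $C$, with or without subscripts, depend only on $(s,\epsilon)$.

**Step 1: Attainability.** In $\mathcal G_s$ we have $g_\pm\ge1/4$, $q=hm$, and $\kappa=a/(a+2\int w^-)$.

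First take $w\equiv1$ and $h=cn^{-1/3}$. Then $\kappa=1$ and $|e_\pm|\le h$. For small $c$, Lemma 1 gives distance at most $C\sqrt{nh^3}\le\epsilon/2$, with $nq=cn^{2/3}$.

Now let $\beta\ge n^{-1/3}$, which is when the second term in the theorem dominates. Choose polynomials $\ell_1,\dots,\ell_r$ with $\int_{1/2}^1\ell_k(u)u^j\,du=\mathbf 1\{j=k\}$ for $0\le j\le r$. For $\delta=c_1\beta$, set
$$w(u)=\mathbf 1\{u\le\delta\}-\mathbf 1\{u>1/2\}\sum_{k=1}^r\frac{\delta^{k+1}}{k+1}\ell_k(u).$$
For small $c_1$, this is a recoding of order $r$ with $a=\delta$, and
$$\int w^-\le C\delta^2,\qquad\int|w|u^s\le C\delta^2.$$
In particular, $\kappa\ge1-C\delta\ge1-\beta$.

Taylor's theorem gives $|e_\pm|\le Ch^s\delta^2$. Lemma 1 therefore bounds the distance by $C\sqrt{nh^{2s+1}\delta^3}$. Take $h=c_2(n\beta^3)^{-1/(2s+1)}\le1$, with $c_2$ small enough that this bound is at most $\epsilon/2$. Then
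$$nq\ge nh\delta=c\,n^{2s/(2s+1)}\beta^{(2s-2)/(2s+1)}.$$

In either case, output the first $\lfloor nq/2\rfloor$ retained units. By Chebyshev's inequality, too few are available with probability at most $4/(nq)$. This is at most $\epsilon/2$ for large $n$.

**Step 2: A family of laws.** Suppose a kernel achieves size $N$, with output $(Z'_k,V'_k)_{k\le N}$. We keep $n$ and $N$ fixed, and $o(1)$ refers to an auxiliary limit $K\to\infty$.

Partition $[0,1]$ into $K$ equal cells. Give the cells independent fair signs $\sigma_j$, with average $\bar\sigma$. Let $\sigma(v)$ be the sign of the cell containing $v$.

Let $\vartheta$ be an odd function with $|\vartheta|\le1/4$. Suppose that on each side its derivatives of orders $1,\dots,r$, and the Hölder constant of the last one, are at most $1/2$. Then
$$p(v|x)=1+\vartheta(x)\{\sigma(v)-\bar\sigma\}$$
defines a member of $\mathcal G_s$. Let $\mathbb P_\vartheta$ be the joint law of signs, data and output.

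Define a comparison law $\mathbb Q_\vartheta$ as follows. The data are i.i.d. uniform on $[-1,1]\times[0,1]$, and the output is generated by the kernel. Given both, the signs are independent. If the $V_i$ lie in distinct cells, then $\sigma(V_i)$ has mean $\vartheta(X_i)$ and all other signs are fair. Otherwise all signs are fair.

Relative to fair signs and uniform data, when the cells are distinct, the two densities of signs and data are
$$\prod_i\big[1+\vartheta(X_i)\{\sigma(V_i)-\bar\sigma\}\big]\qquad\text{and}\qquad\prod_i\big[1+\vartheta(X_i)\sigma(V_i)\big].$$
Both densities are always bounded by $2^n$. Moreover, $\bar\sigma\to0$ in probability and the cells are distinct with probability $1-o(1)$. Hence $\mathrm{TV}(\mathbb P_\vartheta,\mathbb Q_\vartheta)=o(1)$.

The point of this construction is that, under $\mathbb Q_\vartheta$, the law of the data and output does not depend on $\vartheta$.

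**Step 3: Every kernel acts as a signed selection.** Call an output *isolated* if no other output lies in its cell. Define
$$S=\sum_{k\text{ isolated}}Z'_k\,\sigma(V'_k).$$
If the $V_i$ lie in distinct cells and the cell of $V_i$ contains an isolated output $k$, put $\zeta_i=Z'_k$. Otherwise put $\zeta_i=0$. Thus $\sum_i|\zeta_i|\le N$. Under $\mathbb Q_\vartheta$, given data and output, $S$ has mean $\sum_i\zeta_i\vartheta(X_i)$ and variance at most $N$.

Now fix the signs and evaluate $S$ under $\mathsf R_{\kappa,B}^{\otimes N}$. Mark each draw as responsive or as coming from $B$. The responsive draws have density at most $3/2$, so they are all isolated except with probability at most $2N^2/K$. On that event, $S$ is the sum of two terms:

- The sum of $Z'_k\sigma(V'_k)$ over all responsive draws. It has mean $N\kappa\vartheta(0^+)(1-\bar\sigma^2)$ and variance at most $N$.
- The sum over $B$-draws that are isolated among the $B$-draws. Their labels are fair and independent of everything else, so this term is conditionally centered and has variance at most $N$.

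Choose $L\ge1$ with $2\epsilon+7/L^2<1$. Apply Chebyshev's inequality under both laws, together with the accuracy of the kernel and Step 2. With $\mathbb Q_\vartheta$-probability at least $1-\epsilon-3/L^2-o(1)$,
$$\Big|\sum_i\zeta_i\vartheta(X_i)-N\kappa\vartheta(0^+)(1-\bar\sigma^2)\Big|\le2L\sqrt N,\tag{A.2}$$
where $\kappa\in[1-\beta,1]$ may depend on $\vartheta$ and the signs.

**Step 4: Two choices of $\vartheta$.** Put $\eta_i=\zeta_i\operatorname{sgn}X_i$ and $\beta'=\beta+9L/\sqrt N$. We may assume $\beta'\le3/4$, since otherwise $N$ is bounded by a constant.

First take $\vartheta=\operatorname{sgn}(x)/4$. Since $N\bar\sigma^2\le1$ with probability $1-o(1)$, (A.2) gives
$$\sum_i\eta_i\ge(1-\beta')N.\tag{A.3}$$
This event has positive probability, so $N\le4n$. Thus $h:=N/(8L^2n)\le1$.

Fix a smooth nondecreasing $\chi$ on $[0,\infty)$ with $\chi(u)=u$ on $[0,1]$ and $\chi=2$ on $[3,\infty)$. Set
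$$\varphi(u)=c_3b^s\chi(u/b),\qquad b=\begin{cases}h/3&\text{if }\beta'\ge1/16,\\ \min\{1,h/(16\beta')\}&\text{if }\beta'<1/16.\end{cases}$$
Because $b\le1$, the function $\vartheta(x)=\operatorname{sgn}(x)\varphi(|x|)$ is admissible for small $c_3$. It has $\vartheta(0^+)=0$, so (A.2) gives
$$\sum_i\eta_i\varphi(|X_i|)\le2L\sqrt N.\tag{A.4}$$
By Markov's inequality, with probability at least $1-1/L^2$,
$$\#\{i:|X_i|\le h\}\le N/8.\tag{A.5}$$

Events (A.3)–(A.5) involve only the data and output, whose law is the same under both choices of $\vartheta$. Their failure probabilities sum to at most $2\epsilon+7/L^2+o(1)$. For large $K$, some realization therefore satisfies all three.

**Step 5: Conclusion.** In that realization, let $n_\pm$ count the indices with $\eta_i=\pm1$. By (A.3) and $n_++n_-\le N$, we have $n_+-n_-\ge N/4$ and $n_-\le\beta'N/2$. Monotonicity of $\varphi$ and (A.5) give
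$$\sum_i\eta_i\varphi(|X_i|)\ge\Big(n_+-\frac N8\Big)\varphi(h)-n_-\max\varphi\ge\frac N8\varphi(h)-\frac{\beta'N}2\{\max\varphi-\varphi(h)\}.$$

If $\beta'\ge1/16$, then $\varphi(h)=\max\varphi$, and the right side is at least $cNh^s$. If $\beta'<1/16$, then $h\le b$, and the right side is at least
$$c_3Nb^{s-1}(h/8-\beta'b)\ge c_3Nb^{s-1}h/16.$$
In both cases, (A.4) yields
$$\sqrt N\,h\,\min\{1,h/\beta'\}^{s-1}\le C.$$

If $h\ge\beta'$, this gives $N\le Cn^{2/3}$. Otherwise,
$$N^{1/2}(N/n)^s\le C\max\{\beta,N^{-1/2}\}^{s-1}.$$
When $\beta\le N^{-1/2}$, we again obtain $N\le Cn^{2/3}$. When $\beta>N^{-1/2}$, we obtain $N\le Cn^{2s/(2s+1)}\beta^{(2s-2)/(2s+1)}$. ∎

### A.4 Proof of Theorem 3

By homogeneity we may take $\mu$ to be a probability measure. A bar denotes $\mu$-conditional expectation given $U$. With $\nu_\pm$ as in Lemma 1,
$$\nu_+-\nu_-=h\{a(g_+-g_-)+e\},\qquad\nu_++\nu_-=hG,$$
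where $e=\tilde e_+-\tilde e_-$ and $G=G_++G_-$.

The hypothesis on $U$ says that $\bar g_+=\bar g_-$. For a retained unit, therefore, $\delta(U):=E[Z|U]=\bar e/\bar G$, and $|\bar e|\le\bar G$. Jensen's inequality, subadditivity and Lemma 2 give
$$qE\delta(U)^2=h\int\frac{\bar e^2}{\bar G}\,d\mu\le2h\int\psi(\bar e,\bar G)\,d\mu\le2h\sum_\pm\int\psi(\tilde e_\pm,G_\pm)\,d\mu\le\frac{\varepsilon_n^2}n.$$
Hence $W=\sum_{i\le N}\delta(U_i)^2$ satisfies $EW\le\varepsilon_n^2$.

Condition on $N$ and the $U_i$. The labels are then independent with means $\delta_i=\delta(U_i)$. The squared affinity of label $i$ with a fair sign is $(1+\sqrt{1-\delta_i^2})/2\ge1-\delta_i^2/2$. As in (A.1), the conditional total variation distance from fair labels is at most $\sqrt{W/2}$. Taking expectations proves the first claim.

The likelihood ratio with respect to fair labels is
$$\prod_i(1+\delta_iZ_i)=\sum_{I\subseteq\{1,\dots,N\}}\ \prod_{i\in I}\delta_iZ_i.$$
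Under fair labels, the products $\prod_{i\in I}Z_i$ are orthonormal. If $\phi$ is invariant under reversal, it is orthogonal to those with $|I|$ odd. Applying Cauchy–Schwarz to $\phi-1/2$ bounds the conditional difference of expectations by
$$\frac12\Big(\sum_{|I|\ge2\text{ even}}\ \prod_{i\in I}\delta_i^2\Big)^{1/2}\le\frac12\sqrt{\cosh W-1}.$$
For $W\le2$, this is at most $W/2$. For $W>2$, the trivial bound $1$ is at most $W/2$. Taking expectations proves the second claim. ∎

### A.5 Proofs of the Corollaries

**Corollary 1.** Put $U=F_D(Y)$. Since each $F_d$ is continuous, the map $(y,d)\mapsto F_d(y)$ sends both $F_1\otimes\delta_1$ and $F_0\otimes\delta_0$ to the uniform law. By Assumption 2, $U$ has the same law under $P_+$ and $P_-$.

We have $Y<Q_D(\theta)$ if and only if $U<\theta$. Hence
$$\sup_\theta|\hat S(Q_0(\theta),Q_1(\theta))|=\sup_\theta|(\hat R_+-\hat R_-)\{U<\theta\}|.$$
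The right side is at most the two-sample Kolmogorov–Smirnov statistic of the $U_i$, with ties broken at random. Equality holds almost surely if $U$ has no atoms.

Let $\phi$ be the conditional probability that this statistic exceeds $c$. Then $E_0\phi=\alpha$, and $\phi$ is invariant under reversal. Theorem 3 gives both bounds. ∎

**Corollary 2.** By Theorem 1, it suffices to show that (i) and (ii) hold with probability at least $1-\alpha$ in the experiment $\mathsf R_{\kappa,B}$. They are trivial if an arm is empty. Put $\lambda=\kappa\pi$.

Map $(y,1)$ to $-e^{-y}$ and $(y,0)$ to $e^{-y}$. Each set $\{Y\le y,D=d\}$, including $y=\infty$, is the preimage of a half-line. Massart (1990) shows that the empirical distribution function of $k$ i.i.d. observations deviates uniformly by more than $z$ with probability at most $2e^{-2kz^2}$. Apply this to each arm, conditionally on the labels. With probability at least $1-\alpha$,
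$$\sup_{y,d}|\hat m_d(y)-\lambda F_d(y)|\le t.$$
On this event,
$$\big|\hat m_d(y)-\theta\hat\lambda-\lambda\{F_d(y)-\theta\}\big|\le2t\qquad\text{for all }y,d,\theta.$$

Every $y$ in the set defining $\underline Q_d(\theta)$ thus has $F_d(y)<\theta$. Every $y$ in the set defining $\overline Q_d(\theta)$ has $F_d(y)>\theta$. So $\underline Q_d\le Q_d\le\overline Q_d$, which proves (i).

For (ii), note that $\lambda\eta\ge5t$. Every $y<Q_d(\theta-\eta)$ then belongs to the first set, and $Q_d(\theta+\eta)$ belongs to the second. ∎

**Corollary 3.** With the new labels, $\nu_++\nu_-=h(G_++G_-)$ and
$$\nu_+-\nu_-=h\Big\{h(\gamma_1^+-\gamma_1^-)\int_0^1wu\,du+\tilde e_++\tilde e_-\Big\}.$$
The first term in braces has zero $\mu$-conditional expectation given $U=F_D(Y)$. The proofs of Theorem 3 and Corollary 1 therefore apply with $e=\tilde e_++\tilde e_-$. ∎

### A.6 Proofs of the Propositions

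**Proposition 1.** Under the stated law, $\tau(1/2)=0$. Put
$$h=n^{-1/(2s+1)},\qquad\gamma=\min\{1/2,\,c_0h^s/\pi\},\qquad c_0=\min\{M,1-2\alpha\}/2.$$
Form an alternative by adding $(\pi\gamma/2)\operatorname{sgn}(y-1/2)$ to $g_x(y,1)$ for $0<x\le h$.

The alternative satisfies Assumption 2, with $F_0$ uniform and $F_1$ having density $1+\gamma\operatorname{sgn}(y-1/2)$. Thus
$$\tau(1/2)=\frac{\gamma}{2+2\gamma}\ge\frac\gamma3.$$
It also satisfies Assumption 1 with $T_x=g_\pm$. Indeed, the remainder vanishes unless $x>h$, and there its integral is at most $\pi^2\gamma^2\le M^2h^{2s}/2$.

The Kullback–Leibler divergence between the two samples is at most $nh\pi^2\gamma^2\le c_0^2$. By Pinsker's inequality, their total variation distance is at most $c_0$. Under the original law, the interval therefore contains both values of $\tau(1/2)$ with probability at least $1-2\alpha-c_0>0$. ∎

**Proposition 2.** Split each side of $[-1,1]$ into $J=\lfloor cn/(24\log n)\rfloor$ equal bins. Draw $n'=\lfloor cn/2\rfloor$ independent uniform scores on $[-1,1]$. Assign to each score the $V$ of the first unused observation in its bin.

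Put $\ell=cn/J\ge24\log n$. In each bin, expected supply is at least $\ell$ and expected demand is at most $\ell/4$. By Chernoff's inequality, the probability that any bin is exhausted is at most $4Je^{-\ell/12}\le4/n$.

Given the bin counts, the values of $V$ in bin $j$ are i.i.d. from an average $P^{(j)}$ of the laws $P_x$ in that bin. Extend each of these lists to an infinite i.i.d. sequence. Unless a bin is exhausted, the output agrees with $n'$ i.i.d. draws having uniform scores and conditional laws $P^{(j)}$.

Convexity of $H^2$ gives $H(P^{(j)},P_x)\le M/J$ for $x$ in bin $j$. By (A.1), the total error is at most $4/n+M\sqrt{n'}/J=O(n^{-1/2}\log n)$. ∎
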